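# Unfolding every triple zero eigenvalue for front dynamics in a three-component reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirilus-Bruckner, van Heijster, Ikeda and Rademacher unfolded the triple zero eigenvalue of stationary fronts in a singularly perturbed three-component system under two nondegeneracy conditions. We remove both conditions and allow fronts of any speed. Exactly six singularities occur. Each has codimension two or three, counted in the odd symmetry class for stationary fronts, and each is unfolded by the system parameters. The proof combines a center manifold reduction that is uniform in the singular limit with an exact recursion for the Taylor coefficients of the reduced equation. As applications, we find stable fronts coexisting with stable breathers, and we show that no triple zero eigenvalue of the unforced system generates stable traveling breathers.

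**Keywords:** Front solution · Singular perturbation · Center manifold reduction · Nilpotent singularity · Breather

## 1 Introduction

An interface coupled to slowly relaxing fields remembers its past, and can therefore drift or oscillate without external forcing. A standard model for this effect is

$$
\begin{aligned}
\varepsilon^2\partial_tU&=\varepsilon^2\partial_x^2U+U-U^3-\varepsilon(\alpha V+\beta W+\gamma),\\
\hat\tau\,\partial_tV&=\partial_x^2V+U-V,\\
\hat\theta\,\partial_tW&=D^2\partial_x^2W+U-W,
\end{aligned}\tag{1}
$$

with $x\in\mathbb R$, $0<\varepsilon\ll1$, $\alpha,\beta,\gamma\in\mathbb R$ and $\hat\tau,\hat\theta,D>0$. Our $t$ is the slow time of [1], and we write $P=(\alpha,\beta,\gamma,\hat\tau,\hat\theta,D)$.

Fronts of speed $c$ and their Evans function were constructed in [2]. Their zero eigenvalue can be triple, and the speed then obeys a planar equation $\ddot c=G(c,\dot c;P)$. The main result of [1], Theorem 2 there, states that $\alpha,\beta$ unfold a symmetric Bogdanov-Takens point of this equation, provided that

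$$
c=\gamma=0,\qquad D^2\hat\tau\ne\hat\theta,\qquad D^2\hat\tau(3\hat\tau-7\hat\theta)\ne\hat\theta(3\hat\theta-7\hat\tau).\tag{2}
$$

The two excluded cases are left open in [1]. The method used there reads $G$ off the Evans function, which does not see terms that are nonlinear in $\dot c$. The later paper [3] obtains higher singularities and chaos by changing the model, through nonlinear coupling and additional components. To our knowledge, the degenerate cases of (1) itself, and the triple zero eigenvalues of its traveling fronts, have not been unfolded.

We remove all the restrictions in (2). Theorem 2 below classifies and unfolds the triple zero eigenvalue at every speed and for all parameters. In particular, although (1) has enough parameters for further degeneracies, nothing beyond codimension three occurs. The proof has two main ingredients.

First, we construct the center manifold on a range of speeds and parameters that does not depend on $\varepsilon$. The reduced equation converges, with its derivatives, to that of the sharp interface problem.

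Second, the sharp interface problem is a scalar equation with memory, and we turn this equation into a recursion for the Taylor coefficients of $G$. A memory equation of this kind was derived formally for a two-component model in [4], and related formal expansions appear in [5]. The uniform reduction is what makes it rigorous here.

The planar singularities that we meet are known [6–11]. What is new is the proof that these, and no others, occur in (1).

In §2 we describe the spectrum in the singular limit. In §3 we carry out the reduction, prove the main theorem and draw consequences for breathers. Open questions are in §4, and two longer calculations are in the appendices.

## 2 Stability of stationary and traveling fronts in the singular limit

Put $(V_1,V_2)=(V,W)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, $(r_1,r_2)=(1/\hat\tau,1/\hat\theta)$ and $(d_1,d_2)=(1/\hat\tau,D^2/\hat\theta)$. The sharp interface problem for the front position $a(t)$ is

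$$
\partial_tV_j=d_j\partial_x^2V_j-r_jV_j+r_j\operatorname{sgn}(x-a),\qquad
\tfrac{\sqrt2}3\dot a=\gamma+\sum_j\alpha_jV_j(a(t),t).\tag{3}
$$

For a speed $c$ define

$$
k_j=\frac1{4d_j},\qquad T_j=\frac1{r_j+k_jc^2},\qquad w_j=\alpha_jr_jk_j^{1/2}T_j^{3/2},\qquad \mathcal A_j=d_j\partial^2+c\partial-r_j .
$$

The bounded solution $\bar V_j$ of $\mathcal A_j\bar V_j=-r_j\operatorname{sgn}$ has $\bar V_j(0)=c\sqrt{k_jT_j}$. Hence (3) has a front of speed $c$ if and only if

$$
\Gamma(c):=\gamma+\sum_j\alpha_jc\sqrt{k_jT_j}-\tfrac{\sqrt2}3c=0 .
$$

In the frame of the interface, where the translation eigenvalue is absent, the linearization is

$$
(\mathcal Av)_j=\mathcal A_jv_j+\ell(v)\bar V_j',\qquad \ell(v)=\tfrac3{\sqrt2}\sum_j\alpha_jv_j(0).
$$

We consider it on $(h^{1/4})^2$ with domain $(h^{9/4})^2$. Here $h^s$ is the closure of $C_b^\infty(\mathbb R)$ in the Hölder space $C_b^s(\mathbb R)$.

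We call $(c,P)$ an *organizing center* if

$$
\Gamma(c)=0,\qquad w_1+w_2=\tfrac{\sqrt2}3,\qquad w_1T_1+w_2T_2=0.\tag{4}
$$

Given $(c,\hat\tau,\hat\theta,D)$, these equations have exactly one solution $(\alpha,\beta,\gamma)$ if $T_1\ne T_2$, and none otherwise.

**Proposition 1.** *A front of (3) has a multiple zero eigenvalue of $\mathcal A$ if and only if (4) holds. In that case zero is algebraically double, and it is the only spectrum in $\operatorname{Re}\lambda>-\min r_j$. The functionals $\ell$ and $\ell\mathcal A$ are coordinates on the generalized kernel.*

*Proof.* The operators $\mathcal A_j$ have no spectrum in this half plane, and $\mathcal A$ is a rank one perturbation of their direct sum. So its spectrum there, with multiplicities, consists of the zeros of $\ell\big(((\lambda-\mathcal A_j)^{-1}\bar V_j')_j\big)-1$.

We have $\bar V_j'=-2r_j\mathcal A_j^{-1}\delta_0$, and the Green's function of $\lambda-\mathcal A_j$ has the value $\sqrt{k_jT_j}(1+T_j\lambda)^{-1/2}$ at $0$. The resolvent identity then gives, up to a constant factor, the reduced Evans function of [1, 2]:

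$$
\mathcal E(\lambda)=-\tfrac{\sqrt2}3+\sum_jw_j\frac{2\big(1-(1+T_j\lambda)^{-1/2}\big)}{T_j\lambda}
=-\tfrac{\sqrt2}3+\int_0^1\sum_j\frac{w_j\,d\nu(u)}{1+uT_j\lambda}.
$$

Here $d\nu=\frac2\pi\sqrt{u/(1-u)}\,du$ has mass one. Thus $\mathcal E(0)=\mathcal E'(0)=0$ is equivalent to the last two equations in (4), and then

$$
\mathcal E(\lambda)=-\tfrac{\sqrt2}3T_1T_2\lambda^2\int_0^1\frac{u^2\,d\nu(u)}{(1+uT_1\lambda)(1+uT_2\lambda)} .
$$

Both factors in the denominator have positive real part. So the integrand is positive for real $\lambda$, and otherwise its imaginary part has a fixed sign. The integral therefore never vanishes.

Finally, $\ell$ is injective on $\ker\mathcal A$, because the $\mathcal A_j$ are invertible. Hence there is a single Jordan block, and $\ell,\ell\mathcal A$ are independent on it. ∎

## 3 Center manifold reduction at an arbitrary organizing center

Fix a large integer $K$. Below, "smooth" means $C^K$, and we do not record the loss of finitely many derivatives. Let $u_0(\xi)=\tanh(\xi/\sqrt2)$, and let $(c_*,P_*)$ be an organizing center. With $\zeta=x-a(t)$ and $\xi=\zeta/\varepsilon$ we write

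$$
U=u_0(\xi)+\sqrt\varepsilon\,\psi(\xi,t),\qquad \langle\psi,u_0'\rangle=0,\qquad V_j=\bar V_j^\varepsilon(\zeta)+v_j(\zeta,t).\tag{5}
$$

Here $\bar V_j^\varepsilon$ is the convolution of $u_0'(\cdot/\varepsilon)/(2\varepsilon)$ with the profile $\bar V_j$ for the speed $c_*$ and the parameters $P$.

**Theorem 1.** *For small $\varepsilon>0$ and $P$ near $P_*$, the equation for $(\psi,v)$ has a locally exponentially attracting two-dimensional center manifold, which contains all small entire solutions. On it, the speed $c=\dot a$ and $\dot c$ are coordinates, and*

$$
\ddot c=G_\varepsilon(c,\dot c;P).\tag{6}
$$

*The functions $G_\varepsilon$ are defined on a neighborhood of $(c_*,0,P_*)$ independent of $\varepsilon$. They converge there in $C^K$ to the reduced equation $G_0$ of (3). If $c_*=0$, then $G_\varepsilon$ is odd in $(c,\dot c,\gamma)$.*

### 3.1 Uniform reduction (Proof of Theorem 1)

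Let $F=\gamma+\sum\alpha_j(\bar V_j^\varepsilon+v_j)$ and $L_0=\partial_\xi^2+1-3u_0^2$. Inserting (5) into (1) gives

$$
\begin{aligned}
\varepsilon^2\partial_t\psi&=L_0\psi+\sqrt\varepsilon\,\big[c(u_0'+\sqrt\varepsilon\psi')-F(\varepsilon\,\cdot)-3u_0\psi^2-\sqrt\varepsilon\psi^3\big],\\
\partial_tv_j&=d_jv_j''+c_*v_j'-r_jv_j+(c-c_*)(\bar V_j^\varepsilon+v_j)'+\sqrt\varepsilon\,r_j\psi(\cdot/\varepsilon).
\end{aligned}
$$

The orthogonality condition determines

$$
c=\frac{\langle F(\varepsilon\,\cdot)+3u_0\psi^2+\sqrt\varepsilon\psi^3,\,u_0'\rangle}{\langle u_0'+\sqrt\varepsilon\psi',\,u_0'\rangle}.
$$

With $z=(\psi,v)$, and $\mathcal A$ taken at $(c_*,P_*)$, we write the system as

$$
\varepsilon^2\partial_t\psi=L_0\psi+N_1^\varepsilon(z,P),\qquad \partial_tv=\mathcal Av+N_2^\varepsilon(z,P).
$$

*The nonlinearity.* The map $N^\varepsilon$ is smooth from a ball in $(h^{9/4})^3$, times the parameters, into $(h^{1/4})^3$. We use four estimates.

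- $\bar V_j$ is a smooth function of $P$ with values in $W^{2,\infty}$. So $\bar V_j^\varepsilon\to\bar V_j$ in $h^{5/4}$, with all $P$-derivatives.
- The map $\psi\mapsto\sqrt\varepsilon\psi(\cdot/\varepsilon)$ has norm $O(\varepsilon^{1/4})$ on $h^{1/4}$.
- The map $F\mapsto F(\varepsilon\,\cdot)$ is uniformly bounded on $h^{1/4}$.
- $\langle F(\varepsilon\,\cdot),u_0'\rangle=2F(0)+O(\varepsilon\|F'\|_\infty)$, while $\langle u_0',u_0'\rangle=2\sqrt2/3$.

Hence $N^\varepsilon\to N^0$ with all derivatives, where $N_1^0=0$ and $N^0=O(\|z\|^2+|P-P_*|)$. For $\psi=0$, the limiting $v$-equation is (3).

*The linear part.* Let $C_\eta$ denote the continuous functions on $\mathbb R$ with finite norm $\sup e^{-\eta|t|}\|z(t)\|$. We use continuous maximal regularity [12]. A lower order perturbation of $d\partial^2$ is sectorial on $h^{1/4}$. On a spectral subspace with spectrum in $\operatorname{Re}\lambda<-\eta_0$, its inhomogeneous equation has a solution operator $C_\eta(h^{1/4})\to C_\eta(h^{9/4})$, bounded uniformly for $0\le\eta\le\eta_0$.

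This applies to the stable part of $\mathcal A$, by Proposition 1. It also applies to $L_0$ on $\{\psi\perp u_0'\}$, where the spectrum lies in $(-\infty,-3/2]$. Removing the factor $\varepsilon^2$ by rescaling time only replaces $\eta$ by $\varepsilon^2\eta$. So the solution operator $\mathcal K_\varepsilon$ of the full linear system, with zero center component at $t=0$, is bounded uniformly for $\varepsilon\le1$ and $\eta$ in compact subsets of $(0,\eta_0]$.

*The manifold.* Truncate $N^\varepsilon$ at a small radius $\rho$, as in [13, 14]. For $|P-P_*|\le\rho^2$ and small $\varepsilon$, the truncation $\tilde N^\varepsilon$ has size $O(\rho^2)$ and Lipschitz constant $O(\rho)$ in $z$. We can therefore fix $\rho$, independently of $\varepsilon$, so that

$$
z=(0,e^{\mathcal At}v_c)+\mathcal K_\varepsilon\tilde N^\varepsilon(z,P),\qquad v_c\in\ker\mathcal A^2,\tag{7}
$$

is a uniform contraction in $C_\eta$ for $\eta_0/(K+2)\le\eta\le\eta_0$. By the center manifold theorem [13, 14], the values $z^\varepsilon(0)$ of its solutions form a $C^{K+1}$ center manifold. It is attracting because there is no unstable spectrum.

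The derivatives of $z^\varepsilon$ in $(v_c,P)$ solve the differentiated equations (7). By induction, those of order $i\le K+1$ are bounded in $C_{i\eta_0/(K+2)}$, uniformly in $\varepsilon$. Since $N_1^0=0$, the solution $z^0$ of (7) with nonlinearity $\tilde N^0$ has $\psi=0$ and is the same for every $\mathcal K_\varepsilon$. Thus

$$
\|z^\varepsilon-z^0\|_{C_\eta}\le C\sup\|\tilde N^\varepsilon-\tilde N^0\|\to0,
$$

and interpolation gives convergence of the manifolds in $C^K$.

At $\varepsilon=0$ and $P=P_*$, the linear parts of $c$ and $\dot c$ are $\ell$ and $\ell\mathcal A$. By Proposition 1, $c$ and $\dot c$ are coordinates on a uniform neighborhood, which gives (6). For $c_*=0$, the construction commutes with $z\mapsto-z(-\,\cdot)$, $\gamma\mapsto-\gamma$. This gives the symmetry. ∎

### 3.2 Singularities of the reduced system and their unfolding

Equilibria of (6) are fronts of (1). Those with nilpotent linearization are the fronts whose zero eigenvalue, including translation, is triple. From now on $x$ denotes the deviation from a given speed $c$, and $y=\dot x$. We write

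$$
G(c+x,y)=\sum G_{ij}x^iy^j,
$$

so that the *nilpotent points* are given by $G_{00}=G_{10}=G_{01}=0$. Put

$$
\begin{aligned}
\Sigma&=G_{41}-3G_{30}G_{03},\\
\Lambda&=G_{20}\,(G_{31}-3G_{20}G_{03}+G_{02}G_{21})-G_{30}G_{21},\\
\Xi&=5G_{30}G_{21}-3G_{11}G_{40}+G_{02}G_{11}G_{30}.
\end{aligned}
$$

**Definition 1.** We distinguish six types of nilpotent points. The first three require $c=\gamma=0$. Their names follow [1], and their codimension refers to the class of odd equations.

| Type | Codim. | Degeneracy | Nondegeneracy |
|---|---|---|---|
| SBT | 2 | none | $G_{30}G_{21}\ne0$ |
| SBTD | 3 | $G_{21}=0$ | $G_{30}\Sigma\ne0$ |
| SBTB | 3 | $G_{30}=0$ | $G_{21}G_{50}\ne0$ |
| BT | 2 | none | $G_{20}G_{11}\ne0$ |
| cusp | 3 | $G_{11}=0$ | $G_{20}\Lambda\ne0$ |
| elliptic | 3 | $G_{20}=0$ | $0<-8G_{30}<G_{11}^2$, $\Xi\ne0$ |

A set of parameters *unfolds* the point if, at fixed $c$, the map from these parameters to $G_{00},G_{10},G_{01}$ and the degenerate coefficient is a local diffeomorphism. In the odd class $G_{00}$ is omitted.

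This is the transversality condition verified in [1] for SBT points. The cusp and elliptic points are those of [8] and [9]. The quantities $\Sigma$ and $\Lambda/G_{20}$ are the normal form coefficients of $x^4y$ and $x^3y$; see Appendix B. The condition $\Xi\ne0$ is that of [9], once the term $y^2$ is removed by $y\mapsto ye^{G_{02}x}$.

Write $k_j=b_0+b_1T_j$ for $j=1,2$, and define

$$
\begin{aligned}
g_3&=\tfrac45b_1=\frac45\,\frac{k_1-k_2}{T_1-T_2},\\
g_4&=-3b_0-\tfrac9{10}b_1(T_1+T_2)=\tfrac34(T_1+T_2)\,g_3-\tfrac32(k_1+k_2).
\end{aligned}\tag{8}
$$

At $c=0$ these are the coefficients $g_{30},g_{40}$ of [1].

To state the recursion, let $\mathcal X=y\partial_x+G_0\partial_y$ act on Taylor polynomials, and put

$$
x_i=\mathcal X^ix,\qquad m(s)=\sum_{i\ge0}\frac{s^ix_i}{(i+1)!},\qquad Z_n(m)=(n+1)\int_0^m(2cu+u^2)^n\,du .
$$

Let $S_{ni}$ be the divided difference of $T^{n+i-1}(b_0+b_1T)^n$ at $T_1,T_2$. With the rising factorial $(\cdot)_i$, set

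$$
l_i=\frac85\,\frac{(-1)^i(3/2)_i}{(i+1)!}S_{0i},\qquad e_{ni}=\frac85\,\frac{(-1)^{n+i}(3/2)_{n+i}}{(n+1)!}S_{ni}.
$$

We write $[s^i]$ for the coefficient of $s^i$.

**Lemma 1.** *Every nilpotent point of $G_0$ satisfies (4). At such a point the Jacobian of $(G_{00},G_{10},G_{01})$ with respect to $(\alpha,\beta,\gamma)$ is invertible, and*

$$
\sum_{i\ge2}l_ix_i+\sum_{n\ge1}\sum_{i\ge0}e_{ni}\,[s^i]Z_n(m(s))=0\tag{9}
$$

*as an identity of Taylor polynomials in $(x,y)$.*

*Proof.* Treat the deviations of $(\alpha,\beta,\gamma)$ as additional variables. The linear part of $\mathcal X$ is still nilpotent. So the Taylor coefficients of its flow are polynomials in time, and the sums above are finite at each order.

Fix $L\ge1$. For small data, the solution on the center manifold exists on $[-L,0]$ and solves (3). Let $\bar c(s)=(a(0)-a(-s))/s$; its Taylor expansion is $c+m(-s)$. Duhamel's formula gives

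$$
V_j(a(0),0)=r_j\int_0^Le^{-r_js}\operatorname{erf}\big(\sqrt{k_js}\,\bar c(s)\big)ds+e^{-r_jL}\Big(e^{d_jL\partial^2}\big[\bar V_j+v_j(-L)\big]\Big)\big(L\bar c(L)\big).
$$

The heat operators map $L^\infty$ to $C_b^K$ with a bound independent of $L\ge1$. Hence each Taylor coefficient of the last term is at most $e^{-r_jL}$ times a polynomial in $L$. We may therefore let $L\to\infty$ coefficient by coefficient.

Next,

$$
\begin{aligned}
&\alpha_jr_je^{-r_js}\Big[\operatorname{erf}\big(\sqrt{k_js}(c+m)\big)-\operatorname{erf}\big(\sqrt{k_js}\,c\big)\Big]\\
&\qquad=\frac{2w_j\sqrt s\,e^{-s/T_j}}{\sqrt\pi\,T_j^{3/2}}\sum_{n\ge0}\frac{(-k_js)^n}{(n+1)!}Z_n(m).
\end{aligned}
$$

Integrating in $s$ turns the second equation of (3) into

$$
\tfrac{\sqrt2}3x=\Gamma(c)+\sum_{n,i\ge0}\frac{(-1)^{n+i}(3/2)_{n+i}}{(n+1)!}\Big(\sum_jw_jT_j^{n+i}k_j^n\Big)[s^i]Z_n(m(s)).\tag{10}
$$

The coefficients of $1,x,y$ give (4).

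A variation of $(\alpha,\beta,\gamma)$ that annihilates $G_{00},G_{10},G_{01}$ leaves the affine parts of all $x_i$ unchanged to first order. By (10), it annihilates $\Gamma$, $\sum w_j$ and $\sum w_jT_j$. Since $T_1\ne T_2$, the variation is zero.

Finally, (4) gives $\sum_jw_jT_j^{n+i}k_j^n=-\frac{\sqrt2}3T_1T_2S_{ni}$. Dividing (10) by a constant yields (9). ∎

**Proposition 2.** *At a nilpotent point of $G_0$ the following hold.*

*(a) $G_{20}=3cg_3$ and $G_{11}=2cg_4$. If $c=0$, then $G_{30}=g_3$ and $G_{21}=g_4$.*

*(b) If $g_3=0$, so that $k_1=k_2=k=\hat\tau/4$, then*

$$
G_{11}=-6kc,\quad G_{21}=-3k,\quad G_{30}=-4k^2c^2,\quad \Xi=6k^3c^2 .
$$

*If also $c=0$, then $G_{50}=-\frac35k^2$.*

*(c) On the set $g_4=0$, the function $\Lambda/c^2$ extends continuously to $c=0$ and is strictly negative everywhere. At $c=0$ on this set, $\Sigma<0$.*

The proof consists of solving (9), and is given in Appendix A. We can now prove the main result.

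**Theorem 2.** *Let $(c_*,P_*)$ be any organizing center. In a neighborhood of it that is independent of $\varepsilon$, the following hold for all small $\varepsilon>0$.*

*(i) The nilpotent points of (6) form a smooth graph $\mathcal N_\varepsilon$, which gives $(\alpha,\beta,\gamma)$ as functions of $(c,\hat\tau,\hat\theta,D)$. It converges to the graph (4), and $\gamma=0$ wherever $c=0$.*

*(ii) There are functions $g_3^\varepsilon,g_4^\varepsilon$ on $\mathcal N_\varepsilon$ that converge in $C^1$ to $g_3,g_4$. If $g_3^\varepsilon\le0$, then $g_4^\varepsilon<0$. Each of them has nonzero $D$-derivative on its zero set.*

*(iii) Every point of $\mathcal N_\varepsilon$ has the type shown below, and is unfolded by the listed parameters. Here $o(1)$ refers to $\varepsilon\to0$.*

| Speed | Condition | Type | Properties | Unfolded by |
|---|---|---|---|---|
| $c=0$ | $g_3^\varepsilon g_4^\varepsilon\ne0$ | SBT | $G_{30}=g_3^\varepsilon$, $G_{21}=g_4^\varepsilon$ | $\alpha,\beta$ |
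| $c=0$ | $g_4^\varepsilon=0$ | SBTD | $G_{30}>0$, $\Sigma<0$ | $\alpha,\beta,D$ |
| $c=0$ | $g_3^\varepsilon=0$ | SBTB | $G_{21}<0$, $G_{21}^2/G_{50}=-15+o(1)$ | $\alpha,\beta,D$ |
| $c\ne0$ | $g_3^\varepsilon g_4^\varepsilon\ne0$ | BT | $G_{20}=3cg_3^\varepsilon$, $G_{11}=2cg_4^\varepsilon$ | $\alpha,\beta,\gamma$ |
| $c\ne0$ | $g_4^\varepsilon=0$ | cusp | $\Lambda<0$ | $\alpha,\beta,\gamma,D$ |
| $c\ne0$ | $g_3^\varepsilon=0$ | elliptic | $\Xi>0$, $G_{11}^2/G_{30}=-9+o(1)$ | $\alpha,\beta,\gamma,D$ |

*Proof.* Theorem 1, Lemma 1 and the implicit function theorem give the graph in (i). On it, put

$$
g_3^\varepsilon=G_{20}/(3c),\qquad g_4^\varepsilon=G_{11}/(2c).
$$

If $c_*\ne0$, we take a neighborhood in which $c\ne0$.

If $c_*=0$, the symmetry shows that $\alpha,\beta$ are even and $\gamma$ is odd in $c$ along $\mathcal N_\varepsilon$. It also shows that $G_{ij}$ is odd in $c$ when $i+j$ is even, and even otherwise. So $g_3^\varepsilon,g_4^\varepsilon$ extend smoothly to $c=0$.

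At $c=\gamma=0$ the coefficient $G_{00}$ vanishes identically. The invertible Jacobian of Lemma 1 is therefore block triangular: $\partial_\gamma G_{00}\ne0$, and $(\alpha,\beta)\mapsto(G_{10},G_{01})$ is a local diffeomorphism. Differentiating $G_{00}=0$ along $\mathcal N_\varepsilon$ gives $\partial_c\gamma=0$ at $c=0$. All parameters are thus stationary in $c$ there, and so $g_3^\varepsilon=G_{30}$ and $g_4^\varepsilon=G_{21}$ at $c=0$.

The convergence in (ii) follows from Proposition 2(a), and the sign implication from (8). Varying $D$ amounts to varying $k_2$. Clearly $\partial_{k_2}g_3\ne0$ where $k_1=k_2$. Moreover,

$$
\tfrac{10}3(T_1-T_2)\,g_4=k_1(7T_2-3T_1)-k_2(7T_1-3T_2).
$$

Where this vanishes, the two brackets on the right have the same sign and a positive sum, so both are positive. The $k_2$-derivative of the right side is then

$$
-(7T_1-3T_2)-(7k_1+3k_2)c^2T_2^2<0 .
$$

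This proves (ii). The $D$-derivative along $\mathcal N_\varepsilon$ is, up to a nonzero factor, the Schur complement of the Jacobian of Lemma 1 in the Jacobian of Definition 1. This proves all the unfolding claims.

It remains to verify nondegeneracy. For points with $c=0$, and for all points when $c_*\ne0$, it follows from Proposition 2 and convergence.

Let $c_*=0$ and $c\neq0$, and parametrize the zero sets by $(c,\hat\tau,\hat\theta)$. On $\{g_4^\varepsilon=0\}$ the function $\Lambda$ is even in $c$. It vanishes at $c=0$, where $G_{20}=G_{21}=0$. Convergence in $C^2$ therefore gives uniform convergence of $\Lambda/c^2$, and Proposition 2(c) applies. On $\{g_3^\varepsilon=0\}$ the same argument applies to $G_{30}/c^2$, $G_{11}^2/c^2$ and $\Xi/c^2$, with Proposition 2(b). ∎

**Remark 1.** The first row is the theorem of [1], and the next two are the cases excluded in (2). All six types occur. At every speed, $g_3=0$ means $D^2\hat\tau=\hat\theta$. At $c=0$, the equation $g_4=0$ has a solution $D$ whenever $3/7<\hat\theta/\hat\tau<7/3$ and $\hat\theta\ne\hat\tau$, and by (ii) this solution continues to $c\ne0$.

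**Remark 2.** At $c=0$ the restriction to the odd class cannot be dropped. To first order, the three vanishing coefficients $G_{00},G_{20},G_{11}$ respond only to $\gamma$ and to a shift of $c$, so they cannot be varied independently.

### 3.3 Standing and traveling breathers

A periodic orbit of (6) is a *breather* of (1). It is *standing* if its mean speed is zero, and *traveling* otherwise. Since the center manifold attracts, stability in (6) is equivalent to stability in (1) modulo translations.

**Theorem 3.** *Fix a small $\varepsilon$ and a point of $\mathcal N_\varepsilon$. The following hold in a neighborhood of this point, with $\gamma=0$ if the point has $c=0$.*

*(a) Near an SBTD or cusp point there are at most two breathers. For an open set of parameters accumulating at the point, a stable front is surrounded by an unstable and then a stable breather. These are standing in the SBTD case and traveling in the cusp case.*

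*(b) At an SBTB point the front is asymptotically stable modulo translations. Nearby, a rescaling of (6) converges to*

$$
\ddot X+\delta(X^2-\nu)\dot X+\mu_1X+\mu_2X^3+X^5=0,\qquad\delta=\sqrt{15}+o(1).\tag{11}
$$

*All small entire solutions remain bounded in this scaling, and every $(\mu_1,\mu_2,\nu)$ is attained.*

*(c) If $\gamma=0$, then near a point of any type every traveling breather is unstable.*

Part (c) was observed in [1] for SBT points. The global phase portraits of (11) are studied in [11].

*Proof.* A periodic orbit meets each vertical half line issuing from the $x$-axis at most once. It therefore consists of two graphs over an interval, and encloses exactly the equilibria in that interval. For an odd equation, an orbit that surrounds the origin meets its reflection. It is then symmetric, and hence standing.

Part (a) is proved in Appendix B.

(b) Let $\rho=\max(|G_{10}|^{1/4},|G_{01}|^{1/2},|G_{30}|^{1/2})$. Scale $x$ by $\rho$, and time by $|G_{50}|^{-1/2}\rho^{-2}$. As $\rho\to0$ this gives (11), with $\delta^2=-G_{21}^2/G_{50}$ and with $(\mu_1,\mu_2,\nu)$ bounded and bounded away from zero. By Theorem 2, all values are attained up to this scaling.

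For $\mu_1=\mu_2=\nu=0$, the energy and LaSalle's principle show that the origin of (11) is globally asymptotically stable, and that it is the only bounded entire solution. By scaling, asymptotic stability survives terms of higher weight. Small entire solutions of size much larger than $\rho$, rescaled by their own size, would converge to a nonzero bounded entire solution of this equation. So they do not exist.

(c) We use the following classical facts [6, 7]. Small periodic orbits are hyperbolic and repelling near a subcritical Hopf point, and near a BT point with $G_{20}G_{11}>0$. The same holds for nonsymmetric orbits near an SBT point with $G_{30},G_{21}<0$.

*Points with $c\ne0$.* It suffices to show $g_3^\varepsilon<0$, since the point is then a BT point with $G_{20}G_{11}>0$.

Suppose first that $c_*\ne0$. We may assume $\gamma_*=0$. With all coefficients taken at $(c_*,P_*)$, we have $\Gamma'(s)=\Phi(s^2-c_*^2)$, where

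$$
\Phi(z)=\sum_jw_j(1+k_jT_jz)^{-3/2}-\tfrac{\sqrt2}3 .
$$

The derivative $\Phi'$ has at most one zero. We have $\Phi(0)=0$, and $\Gamma(0)=\Gamma(c_*)=0$ gives a further, negative zero of $\Phi$. So $\Phi'$ does not vanish on $[0,\infty)$. Since $\Phi(\infty)<0$, we obtain $0>\Phi'(0)=T_1T_2b_1/\sqrt2$, that is, $g_3<0$.

Suppose now that $c_*=0$. Then $G_\varepsilon(\cdot,0)$ has a zero at $0$ and double zeros at $\pm c$. In a small neighborhood this forces $g_3=0$ at the organizing center, and then the fifth derivative is negative. Hence $G_\varepsilon(s,0)$ equals $-s(s^2-c^2)^2$ times a positive function, and $g_3^\varepsilon<0$.

*Points with $c=0$.* If $G_{30}>0$, every periodic orbit surrounds the origin. If $G_{30}<0$, then $G_{21}<0$ and the classical fact applies. The SBTB case remains.

Suppose that there is a sequence of periodic orbits in $x>0$, tending to the point, that are not hyperbolic and repelling. By the index theorem, each encloses only the largest equilibrium. After the scaling in (b), a subsequence converges to a compact connected invariant set $\Omega$ of (11). Write

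$$
u^2+\mu_2u+\mu_1=(u-p)(u-q),\qquad p\le q,\quad q\ge0 .
$$

Then $\Omega$ lies in $X\ge X_0:=\sqrt{\max(p,0)}$.

Let $f$ and $g$ be the damping coefficient and the restoring force in (11). If $\sqrt q>X_0$, the Hopf point at $X=\sqrt q$, $\nu=q$ is subcritical, because

$$
f'g''-f''g'=8\delta q(3q-p)>0 .
$$

There are three cases.

1. *$\Omega$ is a point.* By Bendixson's criterion, the trace vanishes there. So it is a subcritical Hopf point, a BT point with $G_{20},G_{11}<0$, or an SBT point with $G_{30},G_{21}<0$. Each contradicts the classical facts.

2. *$\Omega$ contains no equilibrium.* Then it contains a periodic orbit. In $u=X^2$ and $w=\dot X/X$, equation (11) becomes
$$
\dot u=2uw,\qquad\dot w=-w^2-\delta(u-\nu)w-(u-p)(u-q).
$$
This is a quadratic system with an invariant line. Such a system has at most one limit cycle, and it is hyperbolic [15].

   If $q\le\nu$, lower $\nu$ to just below $q$. The interior of the periodic orbit becomes positively invariant, and it contains a small repelling Hopf cycle. The Poincaré-Bendixson theorem gives a second limit cycle, which is impossible.

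   So $q>\nu$, and the orbit surrounds a sink. It is therefore hyperbolic and repelling, as are the approximating orbits. This is a contradiction.

3. *$\Omega$ contains an equilibrium but is not a point.* That equilibrium is $X_0$, since an equilibrium at $\sqrt q>X_0$ is a sink or a source. The enclosed areas are bounded below, and the divergence has integral zero over them. Hence $X_0^2<\nu$, and the divergence is positive at $X_0$.

   The time spent near $X_0$ tends to infinity. The remaining time is bounded, since a periodic orbit crosses each flow box at most once. So the integral of the divergence along the orbits tends to $+\infty$, again a contradiction. ∎

## 4 Conclusions and outlook

The triple zero eigenvalue of fronts in (1) is now classified and unfolded at every organizing center. The type is decided by the two explicit functions (8).

We have not determined the maximal number of breathers near SBTB and elliptic points. By Theorem 2 this is now a question about planar equations, namely the unfoldings of

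$$
\ddot X+\sqrt{15}\,X^2\dot X+X^5=0\qquad\text{and}\qquad\ddot X+3X\dot X+X^3=0
$$

and of nearby equations. The derivation of (10) does not depend on the number of slow components, so it should also give access to higher singularities in the models of [3].

## Appendix A. Coefficients of the reduced equation (Proof of Proposition 2)

The numerical factors in (9) are as follows.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $l_i/S_{0i}$ | | | $1$ | $-\frac78$ | $\frac{63}{80}$ | $-\frac{231}{320}$ | $\frac{429}{640}$ | $-\frac{1287}{2048}$ |
| $e_{1i}/S_{1i}$ | $-\frac65$ | $3$ | $-\frac{21}2$ | $\frac{189}4$ | $-\frac{2079}8$ | $\frac{27027}{16}$ | | |
| $e_{2i}/S_{2i}$ | $1$ | $-\frac72$ | $\frac{63}4$ | $-\frac{693}8$ | | | | |
| $e_{3i}/S_{3i}$ | $-\frac78$ | $\frac{63}{16}$ | | | | | | |

We also need

$$
\begin{aligned}
m^2={}&x^2+sxy+s^2\big(\tfrac13xx_2+\tfrac14y^2\big)+s^3\big(\tfrac1{12}xx_3+\tfrac16yx_2\big)\\
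&+s^4\big(\tfrac1{60}xx_4+\tfrac1{24}yx_3+\tfrac1{36}x_2^2\big)+s^5\big(\tfrac1{360}xx_5+\tfrac1{120}yx_4+\tfrac1{72}x_2x_3\big)+\dots,\\
m^3={}&x^3+\tfrac32sx^2y+s^2\big(\tfrac12x^2x_2+\tfrac34xy^2\big)+s^3\big(\tfrac18x^2x_3+\tfrac12xyx_2+\tfrac18y^3\big)+\dots
\end{aligned}
$$

Identity (9) depends only on $c$, $T_j$ and $k_jT_j$. It is preserved if we scale time together with the $T_j$, at fixed $k_jT_j$. It is also preserved if we multiply $(c,x)$ by $\sigma>0$ and $k_j$ by $\sigma^{-2}$. These scalings multiply $\Lambda/c^2$ and $\Sigma$ by positive factors.

For $c=0$ we have $Z_1=\frac23m^3$ and $Z_2=\frac35m^5$. For $c\ne0$, in parts (b) and (c), we use $2cx$ as the new variable $x$ and put $\eta=1/(4c^2)$. Then (9) holds with

$$
Z_1=m^2+\tfrac23\eta m^3,\qquad Z_2=m^3+\tfrac32\eta m^4+O(m^5),\qquad Z_3=m^4+O(m^5).
$$

**Part (a).** We have $S_{02}=1$, $S_{03}=T_1+T_2$, $S_{10}=b_1$ and $S_{11}=b_0+b_1(T_1+T_2)$. The terms $x^2$ and $xy$ in (9) give

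$$
G_{20}+2ce_{10}=0,\qquad G_{11}+2l_3G_{20}+2ce_{11}=0 .
$$

For $c=0$, the terms $x^3$ and $x^2y$ give $G_{30}+\frac23e_{10}=0$ and $G_{21}+3l_3G_{30}+e_{11}=0$. This proves (a).

**Part (b).** Scale to $k=1$. Then $S_{ni}=0,\,1,\,T_1+T_2$ for $n+i=1,2,3$. For $c=0$, give $x,y$ the weights $1,3$. The terms of weight five read $x_2+3x^2y+\frac35x^5=0$, as claimed.

For $c\ne0$, use the weights $1,2$ and put $E=x_2+3xy+x^3$. Up to weight four, (9) is

$$
E-\tfrac78(T_1+T_2)(\mathcal X+x)E+\eta\big(3x^2y+\tfrac32x^4\big)=0 .
$$

So $E$ has no term of weight three, and up to weight four

$$
G=-3xy-x^3-3\eta x^2y-\tfrac32\eta x^4 .
$$

Undoing the scalings gives the stated $G_{11},G_{21},G_{30}$, together with $G_{02}=0$ and $G_{40}=-3k^2c$. Hence $\Xi=(60-54)k^3c^2$.

**Part (c).** If $g_4=0$, then $b_1>0$ by (8). Scale to $T_1+T_2=10$ and $b_1=1$. Then $b_0=-3$ and $T_{1,2}=5\pm\sqrt\Delta$ for some $\Delta>0$. The divided differences are as follows.

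| $i$ | $S_{0,i+2}$ | $S_{1i}$ | $S_{2i}$ | $S_{3i}$ |
|---|---|---|---|---|
| 0 | $1$ | $1$ | $24+\Delta$ | $380+97\Delta+\Delta^2$ |
| 1 | $10$ | $7$ | $140+14\Delta$ | $2100+763\Delta+21\Delta^2$ |
| 2 | $75+\Delta$ | $45+\Delta$ | $800+139\Delta+\Delta^2$ | |
| 3 | $500+20\Delta$ | $275+17\Delta$ | $4500+1180\Delta+24\Delta^2$ | |
| 4 | $3125+250\Delta+\Delta^2$ | $1625+190\Delta+\Delta^2$ | | |
| 5 | $18750+2500\Delta+30\Delta^2$ | $9375+1750\Delta+27\Delta^2$ | | |

All decimals below are exact.

*The case $c=0$.* Use the weights $1,2$, and put $g=G_{30}=\frac45$ and $L_5=5G_{50}-gG_{12}$. To leading order, $x_3=3gx^2y$ and $x_4=6gxy^2+3g^2x^5$. Apply the functionals $5[x^5]-g[xy^2]$ and $[x^4y]-3g[y^3]$ to (9). This gives

$$
\begin{aligned}
-L_5&=9g^2l_4+\tfrac76ge_{12}+3e_{20},\\
-\Sigma&=L_5l_3+9g^2l_5+\tfrac13ge_{13}+\tfrac32e_{21}.
\end{aligned}
$$

Thus $L_5=28.8+2.264\Delta$ and $\Sigma=-399-37.73\Delta<0$.

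*The case $c\ne0$.* Use the weights $2,3$, and write

$$
G=fx^2+Ax^3+By^2+Cx^2y+\dots,\qquad f=\tfrac65 .
$$

Put $u_i=e_{2i}+\frac23\eta e_{1i}$ and $v_i=e_{3i}+\frac32\eta e_{2i}$, and

$$
E=3A+2fB,\qquad F=A-3fB,\qquad W=14fA+2f^2B .
$$

Up to weight eight,

$$
\begin{aligned}
x_3&=2fxy+Ex^2y+C(2xy^2+fx^4),\\
x_4&=2fy^2+2f^2x^3+E(2xy^2+fx^4)+2fx(Ax^3+By^2),\\
x_5&=10f^2x^2y,\\
x_6&=20f^2xy^2+10f^3x^4 .
\end{aligned}
$$

The terms of weight six and seven in (9) give

$$
\begin{aligned}
-A&=2f^2l_4+\tfrac f3e_{12}+u_0,\\
-B&=2fl_4+\tfrac14e_{12},\\
-C&=El_3+10f^2l_5+\tfrac f3e_{13}+\tfrac32u_1 .
\end{aligned}
$$

Hence

$$
A=-5.1+0.932\Delta+0.8\eta,\qquad B=-23.625+0.735\Delta,\qquad C=105 .
$$

Now apply the functionals $4[x^4]-f[xy^2]$ and $[x^3y]-3f[y^3]$ to (9), and call their values on $G$ respectively $L_8$ and $L_9$. The first functional is the second composed with $y\partial_x+fx^2\partial_y$. We obtain

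$$
\begin{aligned}
-L_8={}&2fCl_3+Wl_4+20f^3l_6+\tfrac13(4A-fB)e_{12}+\tfrac{23}{180}f^2e_{14}+\tfrac54fu_2+4v_0,\\
-L_9={}&(L_8+2BF)l_3+4fCl_4+(W+4fF)l_5+20f^3l_7\\
&+\tfrac13Ce_{12}+\tfrac1{12}(E+2F)e_{13}+\tfrac1{45}f^2e_{15}+\tfrac38fu_3+2v_1 .
\end{aligned}
$$

Inserting the tables gives

$$
\begin{aligned}
L_8&=275.0875-103.321\Delta+0.48966\Delta^2+\eta\,(38.7+5.116\Delta),\\
L_9&=3310.25+151.1875\Delta+6.5634\Delta^2-\eta\,(514.5+57.19\Delta).
\end{aligned}
$$

Therefore $\Lambda/f=L_9+C(B-A/f)=\Lambda_0-\eta\Lambda_1$, where

$$
\Lambda_0=1275.875+146.8125\Delta+6.5634\Delta^2,\qquad\Lambda_1=584.5+57.19\Delta .
$$

Undoing the substitution $2cx\mapsto x$ multiplies $\Lambda$ by $(2c)^4$, so

$$
\Lambda/c^2=\tfrac{24}5\,(4c^2\Lambda_0-\Lambda_1).
$$

Since $r_j>0$, we have $c^2k_jT_j<1$. For the larger $T_j$ this reads $c^2(2+\sqrt\Delta)(5+\sqrt\Delta)<1$, so $c^2(10+\Delta)<1$. Finally,

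$$
(10+\Delta)\Lambda_1-4\Lambda_0=741.5+569.15\Delta+30.9364\Delta^2>0 .
$$

Thus $\Lambda/c^2<0$, also in the limit $c\to0$. ∎

## Appendix B. Proof of Theorem 3(a)

This is a planar statement. For generic $C^\infty$ families through a cusp it is due to Dumortier, Roussarie and Sotomayor [8]; for the odd case see Li and Rousseau [10]. We follow their method of Abelian integrals, in a form that covers finite smoothness and any number of parameters.

Let $\kappa=1$ for the cusp and $\kappa=2$ for SBTD. After reflecting $(x,y)$ if necessary, $G_{\kappa+1,0}>0$. Consider a sequence of parameters and periodic orbits tending to the point; all limits are along subsequences. We show that there are eventually at most two orbits for each parameter.

*Step 1: Rescaling.* By the index theorem, the orbits enclose a single equilibrium, which we move to the origin. It has $G_{10}=-\omega^2<0$, and there is a saddle at $x=\rho>0$.

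For $\kappa=1$, put $\varkappa=G_{21}/G_{20}$ and define $\hat y=y+O(y^2)$ by $\hat y\,d\hat y=y\,dy/(1+\varkappa y)$. This is an orbital equivalence. It replaces $G$ by $G/(1+\varkappa y)$, with $y=\hat y+\frac\varkappa3\hat y^2+\dots$, and makes $G_{21}=0$. In the limit it changes $G_{31}$ by $-\varkappa G_{30}$ and $G_{03}$ by $-\frac13\varkappa G_{02}$.

In both cases, therefore,

$$
\sigma=\lim\,(G_{\kappa+2,1}-3G_{\kappa+1,0}G_{03})<0,
$$

since this limit equals $\Lambda/G_{20}$ or $\Sigma$.

Put $x=\rho X$, $y=\omega\rho Y$, and scale time by $1/\omega$. Splitting into even and odd parts in $Y$ gives $\ddot X=R(X,Y^2)+Ym$, where $R\to-X+X^{\kappa+1}$ and

$$
m=\nu_0+\nu_1X^\kappa+\nu_2\big(G_{\kappa+2,1}X^{\kappa+2}+G_{\kappa+1,0}G_{03}Y^2+o(1)\big).
$$

Here $\nu=(G_{01},\,G_{\kappa1}\rho^\kappa,\,\rho^{\kappa+2})/\omega$.

The orbits remain bounded in these variables. Otherwise, rescale by their own size. Bendixson's criterion forces the constant damping to zero, and the limit would be a nonzero bounded solution of $\ddot X=X^{\kappa+1}$, which does not exist. The same criterion now gives $\nu\to0$. Let $\nu/|\nu|\to\bar\nu$.

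*Step 2: The return map.* The equation $d(Y^2)/dX=2R$ has a smooth first integral $H$ with $H(0,Y)=Y^2/2$. It converges to

$$
\tfrac12Y^2+\tfrac12X^2-\frac{X^{\kappa+2}}{\kappa+2}.
$$

The ovals of this limit are $0<h<1/N$, with $N=6$ for $\kappa=1$ and $N=4$ for $\kappa=2$. Multiplying the vector field by $H_Y/Y$ makes it Hamiltonian at $\nu=0$.

Let $\Pi(h)$ be the return map on the $Y$-axis, or the half-return map if $\kappa=2$. Then $\ln\Pi'$ is the integral of the divergence along the orbit. On compact subsets of $(0,1/N)$, with derivatives,

$$
\frac{\kappa\,(\Pi(h)-h)}{|\nu|}\to M(h)=\oint Y\bar m\,dX,\qquad \bar m=\lim m/|\nu| .
$$

Put $I_0=\oint Y\,dX$, $I_1=\oint X^\kappa Y\,dX$ and $J=\oint X^{\kappa+2}Y\,dX$. In both cases $\oint X^2Y\,dX=I_1$. Integration by parts and the energy relation give

$$
\oint Y^3dX=3(I_1-J)=2hI_0-I_1+\tfrac2{\kappa+2}J .
$$

Hence $M=I_0\varphi$ with

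$$
\varphi=A+Bh+CQ(h),\qquad Q=I_1/I_0 .
$$

The map $\bar\nu\mapsto(A,B,C)$ is a linear isomorphism, and $B$ is a negative multiple of $\sigma\bar\nu_2$.

*Step 3: Convexity.* The same two operations give the Picard-Fuchs equations

$$
(N-1)I_0=NhI_0'-I_1',\qquad(N+1)I_1=(Nh-1)I_1'+I_0 .
$$

With $s=Nh$ they imply

$$
Ns(1-s)Q_s=(N+1)Q^2-NQ-2sQ+s .
$$

So $Q=\sum_{n\ge1}q_ns^n$ has $q_1=1/(2N)$ and, for $n\ge2$,

$$
N(n+1)q_n=\big(N(n-1)-2\big)q_{n-1}+(N+1)\sum_{0<i<n}q_iq_{n-i}.
$$

All $q_n$ are positive. Since $Q$ is analytic for $0\le s<1$, Pringsheim's theorem shows that the series converges there, and so $Q''>0$. Thus $\varphi$ has at most two zeros in $[0,1/N]$, where those below $1/N$ are counted with multiplicity.

Periodic orbits accumulate only at zeros of $\varphi$, because the divergence has mean zero over their interior. By Rolle's theorem, a zero of order $j$ in $(0,1/N)$ accounts for at most $j$ orbits. The same holds at $h=0$. There the displacement in the signed coordinate $Y$, divided by $|\nu|$, tends to $M(Y^2/2)/Y$. This has a zero of order $2j+1$, and each orbit contributes two zeros besides the origin.

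*Step 4: The saddle loop.* Suppose $\varphi(1/N)=0$. Near the saddle choose coordinates with $\dot\xi=\xi A_1$ and $\dot\eta=-\eta A_2$, where $A_2/A_1\ge\frac12$. By solving on the two axes, write the divergence as

$$
|\nu|\Big(-\varsigma\,\tfrac d{dt}\ln\xi+\tfrac d{dt}\phi+\xi\eta\,n\Big),
$$

with a constant $\varsigma$ and smooth functions $\phi,n$, all convergent. An orbit entering at $\xi=u$ has $\eta=O((u/\xi)^{1/2})$. By the variational equation, $\partial_u\eta=O(\eta/u)$ at fixed $\xi$. Hence, uniformly along the sequence,

$$
|\nu|^{-1}\ln\Pi'=\varsigma\ln u+\Psi(u),\qquad\Psi'=O(u^{-1/2}),
$$

and the left side tends to $M'/\kappa$.

If $C\ne0$, then $M'$ is unbounded at $1/N$, because $I_0'\to\infty$, $I_1'/I_0'\to1$ and $Q\to1/(N+1)$. So $\varsigma$ has a nonzero limit, and $\Pi'\ne1$ near the loop. At most one orbit accumulates there.

If $C=0$, then $M'\to BI_0\ne0$, so $\Psi(0)$ has a nonzero limit. Then $\Psi/\ln u$ is strictly monotone on a fixed interval, and $\Pi'=1$ at most once. At most two orbits accumulate at the loop, and $\varphi$ has no other zero.

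In every case the total is at most two.

*Step 5: Sharpness.* Choose $B>0$, $C<0$ and $A$ so that $\varphi$ has two simple zeros in $(0,1/N)$. Its signs are then $-,+,-$, and $\bar\nu_2>0$. By the unfolding statement of Theorem 2, this direction $\bar\nu$ is attained by system parameters as $\rho\to0$. It gives a stable equilibrium, an unstable inner orbit and a stable outer orbit. All three are hyperbolic, so they persist on an open set of parameters. ∎
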